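\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rationality of the trigonal loci]{A short proof of the rationality of the trigonal loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10, Secondary 14H45, 14E08, 14L30}
\keywords{trigonal curve, rationality, no-name lemma, Grassmannian}

\begin{abstract}
We give a short proof, free of transvectant calculations, that the moduli space of trigonal curves is rational in every genus $g\geq5$.
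\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Let $\mathcal{T}_g\subset\mathcal{M}_g$, $g\geq5$, be the locus of \textit{trigonal} curves,
that is, of smooth triple covers of $\proj^1$.
Its rationality was established in three stages:
by Shepherd-Barron \cite{SB} for $g\equiv2\;(4)$,
and then by Ma for odd $g$ \cite{Ma1} and for $g\equiv0\;(4)$ \cite{Ma3}.
This note gives a new proof of the whole result, independent of those three proofs.

\begin{maintheorem}[Shepherd-Barron, Ma]
For all $g\geq5$, the variety $\mathcal{T}_g$ is rational.
\end{maintheorem}

The earlier arguments in even genus \cite{SB}, \cite{Ma3} rest on transvectants.
In \cite{Ma3} a transvectant is chosen in each of six cases, and its non-degeneracy is tested on explicit vectors.
Both \cite{Ma1} and \cite{Ma3} also appeal to rationality theorems of Katsylo for binary forms.
For $g\equiv2\;(4)$, $g\geq10$, a simpler proof is given in \cite{Ma2},
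by reduction to the rationality of the hyperelliptic loci (Katsylo, Bogomolov; see \cite{BK}).
None of these ingredients is needed here.
We use only the no-name lemma, the slice method, and the following classical models of $\mathcal{T}_g$.

Write $V_d$ for the space of forms of degree $d$ in $x,y$, and put
\begin{equation*}
E_{k,n}=\{\, f_nz^k+f_{n+1}z^{k-1}+\cdots+f_{n+k} \; : \; f_i\in V_i \,\}.
\end{equation*}
Thus $\proj E_{k,n}$ consists of the plane curves of degree $n+k$ with multiplicity $\geq n$ at $[0,0,1]$.
The stabilizer $P\subset\GL_3$ of the vector $e=(0,0,1)$ acts linearly on $E_{k,n}$.
It is the automorphism group of the blow-up $\mathbb{F}_1$ of $\proj^2$ at $[e]$.
The quadrics through a canonical trigonal curve cut out a scroll,
which for a general curve is $\mathbb{F}_1$ in odd genus and $\proj^1\times\proj^1$ in even genus (\cite{Mar}, \cite{Sc}).
This gives the birational equivalences from which the earlier proofs also start:
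\begin{equation*}
\mathcal{T}_{2n+1}\sim\proj E_{3,n}/P \quad (n\geq2), \qquad
\mathcal{T}_{2b-2}\sim\proj(V_3\otimes V_b)/(\SL_2\times\SL_2) \quad (b\geq4).
\end{equation*}
So what we have to prove is this.

\begin{theorem}\label{main}
The following quotients are rational:
\begin{enumerate}
\item $\proj E_{3,n}/P$ for all $n\geq2$;
\item $\proj(V_3\otimes V_b)/(\SL_2\times\SL_2)$ for all $b\geq4$.
\end{enumerate}
\end{theorem}

Except for $b=4$, the plan is to split off at least six free variables from the quotient,
leaving a base whose product with $\C^6$ is rational.
In (1) this is achieved by the polar map $\partial/\partial z\colon E_{3,n}\to E_{2,n}$.
Passing to a quotient representation is the method of
Bogomolov, B\"ohning and von Bothmer \cite{BBB} for affine groups,
and similar quotients appear in Ma's work on tetragonal curves \cite{Ma4}.

In (2) we borrow from \cite{Ma2} the fibration of $V_3\otimes V_b$ over the Grassmannian $\Gr(4,V_b)$.
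For odd $b$ the tautological bundle does not descend to $\Gr(4,V_b)/\PGL_2$, even after twisting by a line bundle,
and for this reason odd $b$ is excluded in \cite{Ma2}.
Our main observation is that descent is unnecessary.
The tautological bundle is generically a sum of two copies of a $2$-dimensional representation.
The first copy makes the action almost free.
The second then contributes free variables, four of which can be exchanged for a $2\times2$ matrix,
and normalizing this matrix removes one factor of the group.
The argument is the same for both parities of $b$.
For $b=4$ we make a similar exchange after reducing one factor of the group to $\mathfrak{S}_4$.

The tools are collected in \S\ref{sec:no-name}.
The two base spaces are treated in \S\ref{sec:stable}, and Theorem \ref{main} is deduced in \S\ref{sec:proof}.

Varieties are irreducible and defined over $\C$.
Groups are linear algebraic, not necessarily connected or reductive.
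By $X/G$ we mean any variety with function field $\C(X)^G$, and $\sim$ denotes birational equivalence.
An action is \textit{almost free} if a general point has trivial stabilizer.
Projective spaces and Grassmannians parametrize subspaces.


\section{The no-name method}\label{sec:no-name}

\subsection{Two standard tools}

The first tool is descent of vector bundles along the torsor $X\dashrightarrow X/G$.
See \cite{Do}, and \cite[\S4]{CGR} for arbitrary $G$.

\begin{lemma}[no-name lemma]\label{no-name}
If $G$ acts almost freely on $X$, then any $G$-vector bundle $\mathcal{E}$ of rank $r$ on $X$
has a frame of invariant sections over some non-empty invariant open set.
In particular,
\begin{equation*}
\mathcal{E}/G\sim(X/G)\times\C^r, \qquad \proj\mathcal{E}/G\sim(X/G)\times\C^{r-1}.
\end{equation*}
\end{lemma}

The second is the \textit{slice method} (see \cite{Do}):
if $Y\to G/H$ is a $G$-equivariant morphism whose fiber over the base point is a variety $Y_0$,
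then $Y\simeq G\times^HY_0$, and so $Y/G\sim Y_0/H$.

We record two formal consequences.

\begin{lemma}\label{exchange}
Let $G$ act almost freely on $X$, and let $W$ be a representation of $G$ with a dense orbit $G/H$.
Then
\begin{equation*}
(X/G)\times\C^{\dim W}\sim X/H.
\end{equation*}
\end{lemma}

\begin{proof}
Both sides are birational to $(X\times W)/G$:
the left by Lemma \ref{no-name} for the first projection, the right by the slice method for the second.
\end{proof}

\begin{lemma}\label{parity}
Let $\PGL_2$ act almost freely on $X$.
Let $\mathcal{E}$, $\mathcal{E}'$ be $\SL_2$-vector bundles on $X$ of the same rank, on which $-1\in\SL_2$ acts by the same sign.
Then $\mathcal{E}$ and $\mathcal{E}'$ are equivariantly isomorphic over a non-empty invariant open set.
\end{lemma}

\begin{proof}
Since $\Hom(\mathcal{E},\mathcal{E}')$ is a $\PGL_2$-vector bundle,
it has a frame of invariant sections over an invariant open neighborhood of some point $p$.
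A suitable $\C$-linear combination of these sections is invertible at $p$.
The locus where it is invertible is open and invariant.
\end{proof}

\subsection{Point sets on the line}

We will check almost-freeness by means of the following familiar fact.

\begin{lemma}\label{points}
A general set of $d\geq5$ points of $\proj^1$ has trivial stabilizer in $\PGL_2$.
\end{lemma}

\begin{proof}
The stabilizer of a set of $d$ points embeds in $\mathfrak{S}_d$.
The non-trivial elements of $\PGL_2$ of order dividing $d!$ form finitely many conjugacy classes, each of dimension $2$.
Such an element has just two fixed points, so the $d$-point sets it preserves depend on at most $d/2$ parameters.
Finally $2+d/2<d$.
\end{proof}


\section{Stable rationality of the bases}\label{sec:stable}

\subsection{Polar curves}

\begin{proposition}\label{polar}
Let $n\geq2$.
Then $P$ acts almost freely on $\proj E_{2,n}$, and $(\proj E_{2,n}/P)\times\C^6$ is rational.
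\end{proposition}

\begin{proof}
An element $\gamma\in P$ has the form $(x,y,z)\mapsto(M(x,y),\,z+\ell(x,y))$ with $M\in\GL_2$ and $\ell\in V_1$.
Let $F=f_nz^2+f_{n+1}z+f_{n+2}$ be general, and suppose that $F\circ\gamma=cF$ with $c\in\C^{\times}$.
Then $M$ preserves the zero set of the discriminant $f_{n+1}^2-4f_nf_{n+2}$.
This is a general form of degree $2n+2\geq6$, because every form of that degree is a product $-4f_nf_{n+2}$.
By Lemma \ref{points}, $M$ is a scalar $t$.
Comparing the coefficients of $z^2$ and of $z$, we get
\begin{equation*}
c=t^n, \qquad 2\ell f_n=(1-t)f_{n+1}.
\end{equation*}
As $f_n$ does not divide $f_{n+1}$, it follows that $t=1$ and $\ell=0$.
So the action is almost free.

The group $P$ acts simply transitively on the pairs $(u,v)\in\C^3\oplus\C^3$ for which $u,v,e$ is a basis of $\C^3$.
Lemma \ref{exchange}, with $W=\C^3\oplus\C^3$ and $H=1$, therefore gives
$(\proj E_{2,n}/P)\times\C^6\sim\proj E_{2,n}$.
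\end{proof}

\subsection{The Grassmannian}\label{ssec:Grass}

Given $b$, let $\rho\colon\SL_2\to\GL_2$ be the inclusion if $b$ is odd, and the trivial homomorphism if $b$ is even.
Let $U$ be $\C^2$ with $\SL_2$ acting through $\rho$.
All that matters is that $-1\in\SL_2$ acts on $U$ by $(-1)^b$, as it does on $V_b$.

\begin{proposition}\label{Grass}
Let $b\geq5$ and $B=\Gr(4,V_b)$.
Then $\PGL_2$ acts almost freely on $B$, and $(B/\PGL_2)\times\C^6$ is rational.
\end{proposition}

\begin{proof}
We use the classical Wronski map (cf.~\cite{EH})
\begin{equation*}
B\to\proj V_{4(b-3)}, \qquad
\langle F_0,\dots,F_3\rangle\mapsto
\det\left(\frac{\partial^3F_i}{\partial x^{3-j}\partial y^j}\right)_{0\leq i,j\leq3}.
\end{equation*}
It is equivariant, and it is defined everywhere because linearly independent forms have non-zero Wronskian.
Being linear in the Pl\"ucker coordinates, it is finite.
It is then surjective, as $\dim B=4(b-3)$.
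Since $4(b-3)\geq8$, the action on the target is almost free by Lemma \ref{points}.
Hence so is the action on $B$.

Now regard $\PGL_2$ as $\SO_3$, acting on $Z=\C^3\oplus\C^3$.
Two pairs of vectors with the same non-degenerate Gram matrix are related by exactly one element of $\SO_3$
(extend a pair $u,v$ to the basis $u,v,u\times v$).
Thus the action on $Z$ is almost free, and $Z/\PGL_2\sim\C^3$.

By Lemma \ref{parity}, the product bundles over $Z$ with fibers $V_b$ and $V'=U^{\oplus2}\oplus V_{b-4}$
are generically isomorphic as $\SL_2$-bundles.
So $Z\times B$ is equivariantly birational to $Z\times\Gr(4,V')$.
The graphs of linear maps $U^{\oplus2}\to V_{b-4}$ form an invariant open set of $\Gr(4,V')$,
isomorphic to the $\PGL_2$-representation $L=\Hom(U^{\oplus2},V_{b-4})$.
Applying Lemma \ref{no-name} once over $B$ and once over $Z$, we obtain
\begin{align*}
(B/\PGL_2)\times\C^6 &\sim (Z\times B)/\PGL_2 \sim (Z\times L)/\PGL_2 \\
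&\sim (Z/\PGL_2)\times\C^{4(b-3)},
\end{align*}
and the last variety is rational.
\end{proof}


\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The case of odd genus}

Let $n\geq2$.
The linear map $\partial=\partial/\partial z\colon E_{3,n}\to E_{2,n}$ is $P$-equivariant, since $P$ fixes $e$.
It is surjective, and its kernel $V_{n+3}$ has dimension $n+4$.
Hence the spaces $\partial^{-1}(\C F)$, for $[F]\in\proj E_{2,n}$, form a $P$-vector bundle $\mathcal{E}$ of rank $n+5$,
and the natural map $\proj\mathcal{E}\to\proj E_{3,n}$ is birational.
By Lemma \ref{no-name} and the first assertion of Proposition \ref{polar},
\begin{equation*}
\proj E_{3,n}/P\sim(\proj E_{2,n}/P)\times\C^{n+4}.
\end{equation*}
As $n+4\geq6$, this is rational by the second assertion.
Part (1) is proved.

\subsection{The case of even genus $g\geq8$}\label{ssec:even}

Let $S$ be the $\GL_2$-representation $\Sym^3\C^2\otimes\det^{-1}$.
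It restricts to $V_3$ on $\SL_2$, and a scalar $t\in\GL_2$ acts on it by $t$.
The quotient in part (2) is therefore
\begin{equation*}
\mathcal{Q}_b=(S\otimes V_b)/(\GL_2\times\SL_2).
\end{equation*}
Let $\mathcal{F}$ be the tautological bundle of rank $4$ on $B=\Gr(4,V_b)$.
A general element of $S\otimes V_b=\Hom(S^{\vee},V_b)$ is injective, so its image is a point of $B$.
Hence, as in \cite{Ma2}, the natural map from the total space of $S\otimes\mathcal{F}$ to $S\otimes V_b$ is birational, and
\begin{equation}\label{eqn:tautological}
\mathcal{Q}_b\sim(S\otimes\mathcal{F})/(\GL_2\times\SL_2) \qquad (b\geq4).
\end{equation}

Now let $b\geq5$, so that $\PGL_2$ acts almost freely on $B$ by Proposition \ref{Grass}.
The central element $\epsilon=((-1)^b,-1)$ acts trivially on $S\otimes\mathcal{F}$ and on $S\otimes U$.
Put
\begin{equation*}
\Gamma=(\GL_2\times\SL_2)/\langle\epsilon\rangle, \qquad X=B\times(S\otimes U).
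\end{equation*}

\textit{Step 1: $\Gamma$ acts almost freely on $X$.}
Suppose that $(\gamma,h)$ fixes a general point of $X$.
Looking at $B$, we see that $h=\pm1$, and after multiplying by $\epsilon$ if necessary we may assume $h=1$.
Then $\gamma$ fixes a general point of $S\otimes U=S^{\oplus2}$, that is, two general binary cubics.
It preserves the set of their six roots, so it is a scalar by Lemma \ref{points}.
Scalars act faithfully on $S$, whence $\gamma=1$.

\textit{Step 2: splitting $\mathcal{F}$.}
By Lemma \ref{parity}, $\mathcal{F}$ is generically isomorphic to the $\SL_2$-bundle $B\times U^{\oplus2}$.
So $S\otimes\mathcal{F}$ is $\Gamma$-equivariantly birational to $X\times(S\otimes U)$.
By \eqref{eqn:tautological}, Step 1 and Lemma \ref{no-name},
\begin{equation}\label{eqn:step2}
\mathcal{Q}_b\sim(X/\Gamma)\times\C^8.
\end{equation}

\textit{Step 3: removing $\GL_2$.}
Let $\Gamma$ act on the space $W$ of $2\times2$ matrices by $(\gamma,h)\cdot w=\gamma w\rho(h)^{-1}$.
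The invertible matrices form a dense orbit, and the identity matrix has stabilizer
\begin{equation*}
H=\{(\rho(h),h) : h\in\SL_2\}/\langle\epsilon\rangle\simeq\PGL_2.
\end{equation*}
By Step 1 and Lemma \ref{exchange}, we have $(X/\Gamma)\times\C^4\sim X/H$.
The group $H\simeq\PGL_2$ acts on $B$ in the original way, and $X\to B$ is an $H$-vector bundle of rank $8$.
Thus Lemma \ref{no-name} yields
\begin{equation}\label{eqn:step3}
(X/\Gamma)\times\C^4\sim X/H\sim(B/\PGL_2)\times\C^8.
\end{equation}

Combining \eqref{eqn:step2} and \eqref{eqn:step3}, we find that
$\mathcal{Q}_b\sim(B/\PGL_2)\times\C^{12}$.
This is rational by Proposition \ref{Grass}.

\subsection{The case $g=6$}

For $b=4$ the action of $\PGL_2$ on $B$ is not almost free.
We first pass to the classical $\mathfrak{S}_4$-slice for binary quartics (used, for instance, in \cite[\S7]{BPT}).

Identify $\PGL_2$ with $\SO_3$, and $V_4$ with the space of traceless symmetric $3\times3$ matrices, equipped with the trace form.
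We have the orthogonal decomposition $V_4=D\oplus R$,
where $D\simeq\C^2$ consists of the diagonal matrices and $R\simeq\C^3$ of the matrices with zero diagonal.
Both are preserved by the group $N\subset\SO_3$ of signed permutation matrices of determinant $1$.
On the three entries $r_1,r_2,r_3$ of a matrix in $R$, the group $N$ acts faithfully,
by all permutations combined with even numbers of sign changes.
In particular, only the identity of $N$ acts on $R$ as a scalar.
Moreover $R/N\sim\C^3$, because general orbits are separated by the invariants
\begin{equation*}
r_1^2+r_2^2+r_3^2, \qquad r_1^2r_2^2+r_2^2r_3^2+r_3^2r_1^2, \qquad r_1r_2r_3.
\end{equation*}

A general point of $B=\Gr(4,V_4)$ is a hyperplane $A^{\perp}$, where $A\in V_4$ has distinct eigenvalues.
The three eigenlines of $A$ form an orthogonal decomposition of $\C^3$,
and such unordered decompositions are parametrized by $\SO_3/N$.
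This defines an equivariant morphism from an open set of $B$ to $\SO_3/N$.
Its fiber over the base point is the locus where $A$ is diagonal,
which is a dense open set of the pencil $\{R\oplus l : l\in\proj D\}$.
Over this pencil we have $\mathcal{F}=R\oplus\mathcal{O}_{\proj D}(-1)$.
Put
\begin{equation*}
G=\GL_2\times N, \qquad X=S\otimes R,
\end{equation*}
and let $Y$ be the total space of $S\otimes\mathcal{O}_{\proj D}(-1)$.
Then \eqref{eqn:tautological} and the slice method give $\mathcal{Q}_4\sim(X\times Y)/G$.

The action of $G$ on $X$ is almost free.
Indeed, suppose that $(\gamma,h)$ fixes a general point of $X$, that is, a general triple of binary cubics.
Then $\gamma$ preserves the set of their nine roots, so it is a scalar by Lemma \ref{points}.
As the three cubics are linearly independent, $h$ acts on $R$ by the inverse scalar.
Hence $h=1$ and $\gamma=1$.

We can now apply Lemma \ref{no-name} to the two maps $X\times Y\to X\times\proj D\to X$.
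Then we apply Lemma \ref{exchange} to the space of $2\times2$ matrices,
with $\GL_2$ acting by left multiplication and $N$ acting trivially.
The result is
\begin{equation*}
\mathcal{Q}_4\sim(X/G)\times\C^5\sim(X/N)\times\C.
\end{equation*}
Finally, $X\simeq R^{\oplus4}$ as a representation of $N$, and $N$ acts almost freely on $R$.
So $X/N\sim(R/N)\times\C^9\sim\C^{12}$ by Lemma \ref{no-name}.
Thus $\mathcal{Q}_4$ is rational, and the proof of Theorem \ref{main} is complete.
\qed

\begin{remark}
The argument of \S\ref{ssec:Grass} and \S\ref{ssec:even} shows that
$\proj(V_a\otimes V_b)/(\SL_2\times\SL_2)$ is rational also for every odd $a\geq5$ and every $b>a$.
Write $a=2m-1$, take $S=\Sym^a\C^2\otimes\det^{1-m}$ and $B=\Gr(2m,V_b)$,
and replace $U^{\oplus2}$ and $V_{b-4}$ by $U^{\oplus m}$ and $V_{b-2m}$.
The Wronskian has degree $2m(b-a)=\dim B\geq6$, so Proposition \ref{Grass} holds with the same proof.
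In Step 2 the space $S\otimes\mathcal{F}$ becomes $X\times(S\otimes U)^{\oplus(m-1)}$,
and Step 3 then identifies the quotient with $(B/\PGL_2)\times\C^{4m^2-4}$.
For even $b$ this rationality is contained in \cite{Ma2}; the case of odd $b$ was left open there.
\end{remark}


\end{document}
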